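\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Sc}{\mathcal S}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\vg}{\mathfrak v}
\newcommand{\de}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ie}{\mathrm i}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ker}{\operatorname{Ker}}
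\newcommand{\spa}{\operatorname{span}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\lep}{\le_p}

\begin{document}

\title[Ambiguity functions on nilpotent Lie groups]
{Sharp bounds for ambiguity functions on nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best constants in Lieb's $L^p$ inequalities ($p\ge1$) and in
Wehrl's entropy inequality for every irreducible unitary representation of
every simply connected nilpotent Lie group, and for the magnetic Weyl
calculus on such groups. For square integrable representations and
$1<p<\infty$, $p\ne2$, the constants are attained only in the Heisenberg
case.
\end{abstract}

\maketitle

\section{Introduction}

Three subjects meet in this paper:
\begin{itemize}
\item[-] Sharp norm and entropy inequalities for matrix coefficients. They
began with Lieb's proof of Wehrl's conjecture \cite{Li78} and his bounds for
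the radar ambiguity function \cite{Li90a}.
\item[-] Orthogonality relations on nilpotent Lie groups, due to Moore and
Wolf \cite{MW73} for flat coadjoint orbits and to Pedersen \cite{Pe94} for
arbitrary ones. They underlie time-frequency analysis on these groups; see
\cite{BB11a} and \cite{Gr21}.
\item[-] The magnetic Weyl calculus, constructed on $\RR^n$ in \cite{MP04}
and on nilpotent Lie groups in \cite{BB09}.
\end{itemize}

Lieb's bounds concern the Heisenberg group, and the problem of finding the
best constants and the extremal vectors for other groups goes back to
\cite{Li78}. With a coherent state as window, it has been solved for
instance for $\mathrm{SU}(2)$ in \cite{LS14} and for $\mathrm{SU}(1,1)$ in
\cite{Ku22}; see also \cite{Fr23}. With arbitrary windows it has been solved
for the Weyl systems of locally compact abelian groups \cite{Ni24}. For a
general irreducible representation of a nilpotent Lie group, the only bound
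we know of in the literature is the one with constant~$1$, which follows
from the orthogonality relations.

We determine the best constants for all these representations. Let $\rho$ be
an irreducible unitary representation of a simply connected nilpotent Lie
group, with coadjoint orbit of dimension $2d$. Let $\Ac_\phi f$ be the
restriction of the coefficient $(f\mid\rho(\cdot)\phi)$ to Pedersen's
predual of the orbit. Normalize Lebesgue measure there by the orthogonality
relations. We prove in Theorem~\ref{main} that for all unit vectors $f,\phi$
\begin{gather*}
\int|\Ac_\phi f|^p\le\Bigl(\frac2p\Bigr)^d\quad(p\ge2),\qquad
\int|\Ac_\phi f|^p\ge\Bigl(\frac2p\Bigr)^d\quad(1\le p\le2),\\
-\int|\Ac_\phi f|^2\log|\Ac_\phi f|^2\ge d .
\end{gather*}
These constants are best possible \emph{for each individual} $\rho$, and if
$d\ge1$ the lower bound fails for every $p<1$. Thus the constants depend
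only on the dimension of the orbit. The existence of extremal vectors
depends on the group. If $\rho$ is square integrable, $d\ge1$ and
$1<p<\infty$, $p\ne2$, they exist if and only if $\rho$ factors through a
Heisenberg group (Theorem~\ref{extremal}). The same sharp constants hold in
the magnetic Weyl calculus, for all groups and all smooth potentials
(Theorem~\ref{magnetic}).

The analytic input is the one Lieb used in \cite{Li90a}: the sharp
Hausdorff--Young inequality followed by the sharp Young inequality. Here it
is applied to one variable at a time, with Minkowski's inequality in
between, much as Klein and Russo \cite{KR78} did for convolution on
semidirect products. To make this induction close, we integrate over a class
of ``triangular'' subsets of the group which is stable under Kirillov's
reduction. Coefficients restricted to a subset that is not a subgroup were
studied in \cite{Pe94} and, in a general setting, in \cite{BB11b}. The
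absence of extremal vectors parallels the corresponding fact for Young's
inequality \cite{KR78}, \cite{Ni94}, but our proof does not use it.

The sections are as follows:
\begin{itemize}
\item[\S1.] Introduction.
\item[\S2.] Unitary families and Lieb's inequality.
\item[\S3.] Ambiguity functions of irreducible representations.
\item[\S4.] Applications to the magnetic Weyl calculus.
\end{itemize}
Section~2 contains the inductive step and involves no groups. In Sections~3
and~4 we check that it applies.

\subsection*{Notation}
Hilbert spaces are separable, and $(\cdot\mid\cdot)$ is linear in the first
variable. The Schwartz space is $\Sc$, and
$\widehat F(y)=\int F(t)\ee^{-2\pi\ie\langle y,t\rangle}\,\de t$.
To treat both ranges of $p$ together we write
$$a\lep b\quad\text{to mean}\quad
a\le b\ \text{ if }p\ge2,\quad a\ge b\ \text{ if }p\le2 .$$
In particular $a\le_2b$ means $a=b$. Integrals of nonnegative functions may
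be infinite.

\section{Unitary families and Lieb's inequality}

\subsection*{Ambiguity functions}

\begin{definition}
A \emph{unitary family} on a Hilbert space $\Hc$ is a weakly measurable map
$U$ from a $\sigma$-finite measure space $(\Xi,\mu)$ to the unitary
operators on $\Hc$. For $f,\phi\in\Hc$ and $p>0$ we define the
\emph{ambiguity function} $\Ac_\phi f=(f\mid U(\cdot)\phi)$ and set
$$I_p(U;f,\phi)=\int_\Xi|\Ac_\phi f|^p\,\de\mu .$$
For unit vectors we also define the \emph{Wehrl entropy}
$$E(U;f,\phi)=-\int_\Xi|\Ac_\phi f|^2\log|\Ac_\phi f|^2\,\de\mu\in[0,\infty].$$
\end{definition}

\begin{example}\label{weyl}
The basic family is $(W(x,y)b)(t)=\ee^{2\pi\ie yt}b(t-x)$ on $L^2(\RR)$,
with Lebesgue measure on $\RR^2$. For $a=b=2^{1/4}\ee^{-\pi t^2}$ we have
$|\Ac_ba|=\ee^{-\pi(x^2+y^2)/2}$, hence $I_p(W;a,b)=2/p$. The map
$(a,b)\mapsto\Ac_ba$ is continuous from $\Sc(\RR)\times\Sc(\RR)$ to
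$\Sc(\RR^2)$. So $I_p(W;\cdot,\cdot)$ is continuous on
$\Sc(\RR)\times\Sc(\RR)$ for every $p>0$.
\end{example}

\begin{lemma}\label{smallp}
For every $p\in(0,1)$ there are unit vectors $a,b\in\Sc(\RR)$ with
$I_p(W;a,b)<2/p$.
\end{lemma}

\begin{proof}
Let $h_k$ be the normalized Hermite functions, $L_3$ the third Laguerre
polynomial, and $\zeta=\sqrt\pi(x+\ie y)$. Take $a=h_0+\varepsilon h_3$ and
$b=h_0-\varepsilon h_3$ with $\varepsilon$ real. The classical formulas for
the matrix entries of $W$ (see \cite[\S1.9]{Fo89}) give
$$|\Ac_ba|=\ee^{-|\zeta|^2/2}|1+r|,\qquad
r=\frac{\varepsilon(\zeta^3+\bar\zeta^3)}{\sqrt6}-\varepsilon^2L_3(|\zeta|^2).$$
Put $s=2/p$. Then $\ee^{-p|\zeta|^2/2}\de x\,\de y$ is $s$ times a Gaussian
probability measure. For this measure, $\zeta^3$ has mean $0$, the function
$(\zeta^3+\bar\zeta^3)^2/6$ has mean $2s^3$, and $L_3(|\zeta|^2)$ has mean
$(1-s)^3$. Moreover $|1+r|^p=1+pr+\frac12p(p-1)r^2+O(|r|^3)$ uniformly in
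$r\in\RR$, and $\|a\|^p\|b\|^p=(1+\varepsilon^2)^p$. Therefore
$$\frac{I_p(W;a,b)}{s\|a\|^p\|b\|^p}
=1+p\varepsilon^2\bigl((p-1)s^3+(s-1)^3-1\bigr)+O(|\varepsilon|^3).$$
The expression in large parentheses equals $-(s-1)(s-2)$, which is negative
since $s>2$.
\end{proof}

\begin{definition}
Let $U$ be a unitary family and $d\ge0$ an integer.

(a) {\it Lieb condition.} We say that $U$ satisfies $(L_d)$ if for all
$f,\phi\in\Hc$ and $1<p<\infty$
\begin{equation}\label{Ld}
I_p(U;f,\phi)\lep(2/p)^d\,\|f\|^p\|\phi\|^p .
\end{equation}
A pair of nonzero vectors giving equality is called \emph{$p$-extremal}.

(b) {\it Degeneration condition.} We say that $U$ satisfies $(D_d)$ if, for
every $p>0$ and all unit vectors $a,b\in C_c^\infty(\RR)$, the number
$I_p(W;a,b)^d$ is a limit of numbers $I_p(U;f,\phi)$ with $f,\phi$ unit
vectors.
\end{definition}

Neither condition is affected if $U$ is multiplied by a scalar function of
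modulus one, or composed with a measure preserving bijection.

\begin{proposition}\label{consequences}
If $U$ satisfies $(L_d)$, then for all unit vectors $f,\phi$ we have:
\begin{enumerate}
\item $I_p(U;f,\phi)\lep(2/p)^d$ whenever $1\le p<\infty$;
\item $E(U;f,\phi)\ge d$.
\end{enumerate}
If $U$ also satisfies $(D_d)$, then:
\begin{enumerate}
\setcounter{enumi}{2}
\item the constants in {\rm(1)} and {\rm(2)} are best possible;
\item if $d\ge1$, the inequality in {\rm(1)} fails for every $p\in(0,1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $|\Ac_\phi f|\le1$, we have $I_1\ge I_p\ge(2/p)^d$ for $1<p<2$.
Letting $p\to1$ gives the remaining case of (1). For $0<s\le1$ and
$0<\varepsilon<1/2$ we have
$1-s^\varepsilon\le-\varepsilon\log s\le s^{-\varepsilon}-1$. As $I_2=1$,
this yields
\begin{equation}\label{sandwich}
\frac{1-I_{2+2\varepsilon}}{\varepsilon}\le E\le
\frac{I_{2-2\varepsilon}-1}{\varepsilon}.
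\end{equation}
The left side is at least $(1-(1+\varepsilon)^{-d})/\varepsilon$, which
tends to $d$ as $\varepsilon\to0$. This proves (2).

By Example~\ref{weyl}, condition $(D_d)$ extends to unit vectors
$a,b\in\Sc(\RR)$. Gaussians then show that the constants in (1) are best
possible, and Lemma~\ref{smallp} gives (4). Finally, \eqref{sandwich} now
shows that $\inf E\le((1-\varepsilon)^{-d}-1)/\varepsilon$ for every
$\varepsilon$, so $\inf E\le d$.
\end{proof}

\subsection*{Adding one degree of freedom}

\begin{remark}\label{classical}
Let $1<p<\infty$ and $1/p+1/q=1$. We shall use two classical results, in
which $b_p$ and $c_p$ denote positive constants.

(B) For $F\in L^1(\RR)$ we have $\|\widehat F\|_p\lep b_p\|F\|_q$. If
$p\ne2$, equality with finite sides holds exactly when
\begin{equation}\label{gauss}
F(t)=C\ee^{-\alpha t^2+\beta t}\quad\text{a.e.},\qquad
\alpha>0,\quad C,\beta\in\CC .
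\end{equation}
This is Beckner's inequality \cite{Be75}, applied to $F$ if $p\ge2$ and to
$\widehat F$ if $p<2$. The cases of equality are due to Lieb \cite{Li90b}.

(Y) For nonnegative $u,v\in L^2(\RR)$ we have
$$\int_\RR\Bigl(\int_\RR u(t)^qv(t-x)^q\,\de t\Bigr)^{p/q}\de x
\lep c_p\|u\|_2^p\|v\|_2^p .$$
If $p\ne2$ and $u,v\ne0$, equality holds exactly when $u$ and $v$ are
multiples of translates of one function $\ee^{-\alpha t^2}$. This is the
sharp Young inequality with exponents $2/q,2/q,p/q$ if $p>2$, and its
converse if $p<2$; see \cite{Be75}, \cite{BL76} and \cite{Ba98}.

The Gaussian of Example~\ref{weyl} gives equality both in (Y) and in (B)
applied to $F(t)=a(t)a(t-x)$. Hence $b_p^pc_p=2/p$.
\end{remark}

\begin{definition}
Let $U_{t,x}$, for $t,x\in\RR$, be unitary families on $\Hc_0$ over the same
space $(\Xi_0,\mu_0)$, jointly measurable in $(t,x,w)$. Their
\emph{extension} is the unitary family on $L^2(\RR,\Hc_0)$ defined by
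\begin{equation}\label{extension}
(U(x,y,w)\phi)(t)=\ee^{2\pi\ie yt}\,U_{t,x}(w)\phi(t-x),
\end{equation}
with the measure $\de x\,\de y\,\de\mu_0(w)$ on $\RR^2\times\Xi_0$. For
$f,\phi\in L^2(\RR,\Hc_0)$ we put
$$F_{x,w}(t)=(f(t)\mid U_{t,x}(w)\phi(t-x)).$$
Then $F_{x,w}\in L^1(\RR)$ and $\Ac_\phi f(x,y,w)=\widehat{F_{x,w}}(y)$.
\end{definition}

\begin{proposition}\label{step}
If every $U_{t,x}$ satisfies $(L_{d-1})$, then the extension $U$ satisfies
$(L_d)$. If moreover $p\ne2$ and $(f,\phi)$ is $p$-extremal for $U$, then:
\begin{enumerate}
\item $\|f(\cdot)\|$ and $\|\phi(\cdot)\|$ are positive multiples of
translates of one Gaussian;
\item for almost all $(t,x)$, the pair $(f(t),\phi(t-x))$ is $p$-extremal
for $U_{t,x}$;
\item for almost all $x$, the function $|F_{x,w}(t)|$ is almost everywhere
the product of a function of $t$ and a function of $w$;
\item for almost all $(x,w)$, the function $F_{x,w}$ has the form
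\eqref{gauss}.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply in turn (B), Minkowski's integral inequality, the hypothesis
and~(Y):
\begin{align*}
I_p(U;f,\phi)
&\lep b_p^p\int_\RR\int_{\Xi_0}
 \Bigl(\int_\RR|F_{x,w}(t)|^q\,\de t\Bigr)^{p/q}\de\mu_0(w)\,\de x\\
&\lep b_p^p\int_\RR\Bigl(\int_\RR\Bigl(\int_{\Xi_0}
 |F_{x,w}(t)|^p\,\de\mu_0(w)\Bigr)^{q/p}\de t\Bigr)^{p/q}\de x\\
&\lep b_p^p(2/p)^{d-1}\int_\RR\Bigl(\int_\RR
 \|f(t)\|^q\|\phi(t-x)\|^q\,\de t\Bigr)^{p/q}\de x\\
&\lep(2/p)^d\,\|f\|^p\|\phi\|^p .
\end{align*}
Minkowski's inequality has the required direction because $p\ge q$ if
$p\ge2$ and $p\le q$ if $p\le2$.

For an extremal pair all five quantities are finite and equal. Equality in
the fourth, third and first steps gives (1), (2) and (4), respectively. In
the second step Minkowski's inequality is used with the exponent
$\max(p/q,q/p)>1$, so equality gives (3); see \cite[Th.~2.4]{LL01}.
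\end{proof}

\section{Ambiguity functions of irreducible representations}

\subsection*{Triangular sections}

\begin{setting}\label{set}
In this section the notation is as follows.
\begin{enumerate}
\item $G$ is a connected, simply connected nilpotent Lie group with Lie
algebra~$\g$. We fix a Jordan--H\"older basis $X_1,\dots,X_n$, so that the
spaces $\g_j=\spa(X_1,\dots,X_j)$ satisfy $[\g,\g_j]\subseteq\g_{j-1}$.
\item $\xi\in\g^*$, and $\rho$ is the irreducible representation on $\Hc$
attached to $\xi$ by Kirillov's correspondence \cite[Ch.~2]{CG90}. A central
element $\exp C$ acts as $\ee^{2\pi\ie\xi(C)}$.
\item $B(X,Y)=\xi([X,Y])$. The radical of $B$ is $\g(\xi)$, and its
codimension $2d$ is the dimension of the orbit of $\xi$.
\item $e=\{j\mid X_j\notin\g_{j-1}+\g(\xi)\}$ is the set of jump indices.
The \emph{predual} $\spa\{X_j\mid j\in e\}$ is a complement of $\g(\xi)$. On
$\RR^e$ we use the measure
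$$\de\mu(u)=\bigl|\Pf\bigl(B(X_i,X_j)\bigr)_{i,j\in e}\bigr|\,\de u,$$
which is the unit point mass if $d=0$.
\end{enumerate}
\end{setting}

\begin{definition}
A \emph{triangular section} is a map $\sigma\colon\RR^e\to G$ of the form
$$\sigma(u)=\exp\sum_{j=1}^ns_j(u)X_j,\qquad
s_j(u)=\begin{cases}u_j+\psi_j(u)&\text{if }j\in e,\\
\psi_j(u)&\text{if }j\notin e,\end{cases}$$
where $\psi_j$ is a Borel function of the variables $u_k$ with $k>j$ only.
The section is \emph{polynomial} if all $\psi_j$ are polynomials. We speak
of a \emph{polynomial family} $\sigma_\theta$ if they are polynomials in $u$
and in a parameter $\theta\in\RR^m$. Pedersen's section \cite{Pe94} is the
one with all $\psi_j=0$.
\end{definition}

\begin{remark}\label{basis}
Replace each $X_j$ by an element of $\lambda_jX_j+\g_{j-1}$, with
$\lambda_j\ne0$. The set $e$ does not change. Since
$\g_{j-1}\subseteq\g(\xi)+\spa\{X_i\mid i\in e,\ i<j\}$, the Pfaffian is
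multiplied by $\prod_{j\in e}\lambda_j$. A triangular section remains
triangular in the parameters $u_j/\lambda_j$. So $\mu$ is preserved, and we
may make such changes of basis freely.
\end{remark}

All the proofs in this section go by induction on $n$. They start from the
case $d=0$, in which $\Hc=\CC$. For $d\ge1$ one of the next two lemmas
applies. The choices made in them do not depend on the section, and we fix
them once and for all.

\begin{lemma}\label{quotient}
Suppose that $\xi(C)=0$ for some central $C\ne0$. Then $\rho$ factors
through the representation of $G/\exp\RR C$ attached to the functional
induced by $\xi$. The quotient has a Jordan--H\"older basis with the same
$e$ and $\mu$, for which triangular sections and polynomial families project
to objects of the same kind.
\end{lemma}

\begin{proof}
The first assertion is standard. Let $k$ be minimal with $C\in\g_k$. Since
$C\in\g(\xi)$ we have $k\notin e$, and by Remark~\ref{basis} we may take
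$X_k=C$. The images of the $X_j$ with $j\ne k$ form the required basis, with
their original labels. The projection simply deletes the coordinate $s_k$.
\end{proof}

Now assume that $d\ge1$ and that $\xi$ is injective on the center. The
center is then $\g_1$. By Remark~\ref{basis} we may assume that $Z:=X_1$ and
$Y:=X_2$ satisfy $\xi(Z)=1$ and $\xi(Y)=0$. The centralizer $\h$ of $Y$ is
an ideal of codimension one. Let $r\ge3$ be the least index with
$X_r\notin\h$, and put $X:=X_r$. Using Remark~\ref{basis} again, we arrange
that
$$[Y,X]=Z\qquad\text{and}\qquad X_j\in\h\quad\text{for all }j\ne r .$$
Then $(X_j)_{j\ne r}$ is a Jordan--H\"older basis of $\h$. We attach a
subscript $0$ to the objects of Setting~\ref{set} for $H=\exp\h$ and
$\xi_0=\xi|_\h$.

\begin{lemma}\label{reduction}
In this situation the following hold.
\begin{enumerate}
\item $\h(\xi_0)=\g(\xi)+\RR Y$, $e_0=e\setminus\{2,r\}$ and $d_0=d-1$.
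\item One can realize $\rho$ on $L^2(\RR,\Hc_0)$ so that, for $h\in H$ and
$x\in\RR$,
\begin{equation}\label{induced}
(\rho(h\exp xX)\phi)(t)=\rho_0\bigl(\exp(-tX)\,h\exp(tX)\bigr)\phi(t-x).
\end{equation}
\item Let $\sigma$ be a triangular section. There are a measure preserving
bijection $u\mapsto(x,y,w)$ of $\RR^e$ onto $\RR^2\times\RR^{e_0}$, and
triangular sections $\tau_{t,x}$ for $H$, jointly Borel, with the following
property. Up to a scalar factor of modulus one, $\rho\circ\sigma$ is the
extension of the families $\rho_0\circ\tau_{t,x}$.
\item For a polynomial family $\sigma_\theta$, the vector $u$ is a
polynomial in $(\theta,x,y,w)$, and the sections $\tau$ form a polynomial
family with parameter $(\theta,t,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $\h$ is the $B$-orthogonal of $Y$. So it contains $\g(\xi)$,
and the radical of $B|_\h$ is $\g(\xi)+\RR Y$. We have $2\in e$ because
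$\g_1\subseteq\g(\xi)$ and $Y\notin\g(\xi)$. We have $r\in e$ because
$\g_{r-1}+\g(\xi)\subseteq\h$. The indices $1$ and $2$ are not in $e_0$.
Finally, let $j\ge3$ and $j\ne r$. Then $X_j\in\h$ and
$Y\in\g_{j-1}\cap\h$. Hence $X_j\in\g_{j-1}+\g(\xi)$ if and only if
$X_j\in(\g_{j-1}\cap\h)+\h(\xi_0)$.

(2) By (1) and a count of dimensions, a polarization of $\xi_0$ in $\h$ is
also a polarization of $\xi$ in $\g$. By induction in stages, $\rho$ is
induced from $\rho_0$, and \eqref{induced} is the usual model of the induced
representation.

(3) Put $x=s_r(u)$, $y=s_2(u)$ and $w=(u_j)_{j\in e_0}$. This change of
variables is triangular, so it is bijective and preserves Lebesgue measure.
The only nonzero entry in the row of $Y$ in the matrix $(B(X_i,X_j))$ is
$B(Y,X)=1$. Thus the two Pfaffians have the same modulus, and
$\de\mu=\de x\,\de y\,\de\mu_0$.

For $j\ge3$, $j\ne r$, the coordinate $s_j$ does not depend on $y$. It
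equals $w_j$ (or $0$ if $j\notin e_0$) plus a Borel function of $x$ and the
$w_k$ with $k>j$. Let $S=\sum_{j\ge3,\,j\ne r}s_jX_j\in\h$. Since
$[Y,\g]\subseteq\RR Z$, we can write
$$\sigma(u)=z\exp(yY)\exp(S+xX)\qquad\text{with $z$ central.}$$
Define
$$\tau_{t,x}(w)=\exp(-tX)\exp(S+xX)\exp(-xX)\exp(tX)\in H .$$
We have $\Ad(\exp(-tX))Y=Y+tZ$, so \eqref{induced} shows that
$\rho(\exp yY)$ is multiplication by $\ee^{2\pi\ie yt}$. Therefore
$\rho(z^{-1}\sigma(u))$ is the operator \eqref{extension} with
$U_{t,x}=\rho_0\circ\tau_{t,x}$.

By the Campbell--Hausdorff formula, $\log\tau_{t,x}(w)-S$ is a finite sum of
iterated brackets of $S$ and $X$, with coefficients polynomial in $t,x$. A
bracket that involves $X_j$ lies in $\g_{j-1}$. Hence the $i$-th coordinate
of $\log\tau_{t,x}(w)-S$ is a polynomial in $t$, $x$ and the $s_j$ with
$j>i$. So $\tau_{t,x}$ is triangular.

(4) The inverse of a triangular polynomial change of variables is
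polynomial. The assertion now follows from the formulas in (3).
\end{proof}

\subsection*{The sharp inequalities}

For the degeneration condition we need test vectors with uniformly decaying
ambiguity functions. Define $\Dc\subseteq\Hc$ recursively. If $d=0$, put
$\Dc=\Hc$. In the case of Lemma~\ref{quotient}, take the space already
defined for the quotient. In the case of Lemma~\ref{reduction}, take the
algebraic tensor product $C_c^\infty(\RR)\otimes\Dc_0$.

By \eqref{induced} and induction, $\Dc$ consists of smooth vectors. It is
invariant under $\de\rho(\g)$, because $\de\rho(X)=-\de/\de t$ and
$$\de\rho(V)(a\otimes f_0)=\sum_{k\ge0}\frac{(-t)^k}{k!}\,a\otimes
\de\rho_0((\ad X)^kV)f_0\qquad(V\in\h),$$
where the sum is finite.

\begin{lemma}\label{decay}
Let $\sigma_\theta$ be a polynomial family and $f,\phi\in\Dc$. Then for
every $N$ we have
$$(f\mid\rho(\sigma_\theta(u))\phi)=O((1+|u|)^{-N}),$$
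uniformly for $\theta$ in compact sets.
\end{lemma}

\begin{proof}
Only the case of Lemma~\ref{reduction} needs an argument. We may take
$f=a\otimes f_0$ and $\phi=b\otimes\phi_0$. Up to a factor of modulus one,
the coefficient equals
\begin{equation}\label{tensor}
\int_\RR\ee^{-2\pi\ie yt}a(t)\overline{b(t-x)}\,K(t,x,w)\,\de t,\qquad
K(t,x,w)=(f_0\mid\rho_0(\tau_{t,x}(w))\phi_0),
\end{equation}
where $\theta$ is omitted from the notation. The logarithmic derivative
$\tau^{-1}\partial_t\tau$ is an $\h$-valued polynomial in $(\theta,t,x,w)$.
So each $t$-derivative of $K$ is a finite sum of functions of the same form
as $K$, with other vectors of $\Dc_0$, multiplied by polynomials. By the
induction hypothesis,
\begin{equation}\label{Kdecay}
\partial_t^kK(t,x,w)=O((1+|w|)^{-N})\qquad\text{for all }k,N,
\end{equation}
uniformly for $(\theta,t,x)$ in compact sets.

The integral \eqref{tensor} vanishes for large $|x|$. Integration by parts
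and \eqref{Kdecay} show that it decays rapidly in $(y,w)$. Since $u$ is a
polynomial in $(\theta,x,y,w)$, it decays rapidly in $u$.
\end{proof}

\begin{theorem}\label{main}
Let $\sigma$ be a triangular section and put
$\Ac_\phi f=(f\mid\rho(\sigma(\cdot))\phi)$. Then for all unit vectors
$f,\phi\in\Hc$ and $1\le p<\infty$ we have
$$\int_{\RR^e}|\Ac_\phi f|^p\,\de\mu\lep\Bigl(\frac2p\Bigr)^d,\qquad
-\int_{\RR^e}|\Ac_\phi f|^2\log|\Ac_\phi f|^2\,\de\mu\ge d .$$
If $\sigma$ is polynomial, in particular for Pedersen's section, these
constants are best possible. If in addition $d\ge1$, the first inequality
fails for every $p\in(0,1)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{consequences} it suffices to show that $\rho\circ\sigma$
satisfies $(L_d)$, and that it satisfies $(D_d)$ when $\sigma$ is
polynomial.

$1^\circ$ We prove $(L_d)$ for all triangular sections together, by
induction on $n$. For $d=0$ it is trivial. Lemma~\ref{quotient} gives the
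inductive step in the first case. Lemma~\ref{reduction}(3) and
Proposition~\ref{step} give it in the second.

$2^\circ$ We prove by induction that $(D_d)$ holds with vectors
$f,\phi\in\Dc$. Again only the case of Lemma~\ref{reduction} needs an
argument. Fix unit vectors $a,b\in C_c^\infty(\RR)$ and
$f_0,\phi_0\in\Dc_0$. For $\lambda\ge1$ put
$$f_\lambda=\lambda^{1/2}a(\lambda\,\cdot)\otimes f_0,\qquad
\phi_\lambda=\lambda^{1/2}b(\lambda\,\cdot)\otimes\phi_0 .$$
By \eqref{tensor},
$$|\Ac_{\phi_\lambda}f_\lambda(x/\lambda,\lambda y,w)|
=\Bigl|\int_\RR\ee^{-2\pi\ie yt}a(t)\overline{b(t-x)}\,
K(t/\lambda,x/\lambda,w)\,\de t\Bigr| .$$
As $\lambda\to\infty$ this tends to $|(a\mid W(x,y)b)|\,|K(0,0,w)|$. By
\eqref{Kdecay} and integration by parts it is $O((1+|x|+|y|+|w|)^{-N})$ for
every $N$, uniformly in $\lambda\ge1$. The substitution
$(x,y)\mapsto(x/\lambda,\lambda y)$ preserves measure. So dominated
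convergence gives, for every $p>0$,
$$I_p(\rho\circ\sigma;f_\lambda,\phi_\lambda)\longrightarrow
I_p(W;a,b)\,I_p(\rho_0\circ\tau_{0,0};f_0,\phi_0).$$
The section $\tau_{0,0}$ is polynomial. By the induction hypothesis, the
last factor can be made arbitrarily close to $I_p(W;a,b)^{d-1}$.
\end{proof}

\subsection*{Square integrable representations and extremal vectors}

By \cite{MW73}, the representation $\rho$ is square integrable modulo its
projective kernel if and only if $\g(\xi)$ is an ideal. That kernel is then
$G(\xi)=\exp\g(\xi)$. We simply call such a representation \emph{square
integrable}.

\begin{corollary}\label{sqint}
Let $\rho$ be square integrable, with formal degree $\delta_\rho$ relative
to a Haar measure $\de\dot g$ on $G/G(\xi)$. For every triangular section
$\sigma$ and every $p>0$,
$$I_p(\rho\circ\sigma;f,\phi)
=\delta_\rho\int_{G/G(\xi)}|(f\mid\rho(g)\phi)|^p\,\de\dot g .$$
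For unit vectors and $1\le p<\infty$, the right side is $\lep(2/p)^d$, and
this constant is best possible.
\end{corollary}

\begin{proof}
By Remark~\ref{basis} we may assume that $X_j\in\g(\xi)$ for $j\notin e$.
Then $u\mapsto\log\sigma(u)+\g(\xi)$ is a triangular bijection onto
$\g/\g(\xi)$, so it carries $\mu$ to a Lebesgue measure. Hence $\sigma$
carries $\mu$ to a Haar measure on $G/G(\xi)$. The case $p=2$ of
Theorem~\ref{main} identifies this measure as $\delta_\rho\,\de\dot g$. The
last assertion is then part of Theorem~\ref{main}.
\end{proof}

In particular, whether a pair is $p$-extremal for $\rho$ does not depend on
the section. We also note that $|(f\mid\rho(\cdot)\phi)|$ is uniformly
continuous and square integrable on $G/G(\xi)$. Therefore it vanishes at
infinity.

\begin{theorem}\label{extremal}
Let $\rho$ be square integrable with $d\ge1$, and let $1<p<\infty$,
$p\ne2$. The following assertions are equivalent:
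\begin{enumerate}
\item There exists a $p$-extremal pair for $\rho$.
\item We have $[\g,\g]\subseteq\g(\xi)$; that is,
$\g/(\g(\xi)\cap\Ker\xi)$ is a Heisenberg algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (2). By the Stone--von Neumann theorem, $\rho\circ\exp$ is
equivalent, up to scalar factors and a symplectic choice of coordinates on
$\g/\g(\xi)$, to the $d$-th tensor power of $W$. Gaussians are then extremal
by Example~\ref{weyl}.

For the converse we prove the following by induction on $n$:
\begin{quote}
\emph{If $\rho$ is square integrable and $(f,\phi)$ is a $p$-extremal pair
of unit vectors, then $[\g,\g]\subseteq\g(\xi)$ and $f\in\CC\rho(G)\phi$.}
\end{quote}
This is trivial if $d=0$, and it passes through Lemma~\ref{quotient}. So we
consider the case of Lemma~\ref{reduction}.

The ideal $[\g,\g(\xi)]$ is contained in $\Ker\xi$, so it meets the center
trivially and must be zero. Thus $\g(\xi)=\g_1$ and $\h(\xi_0)=\g_2$. The
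latter is central in $\h$, so $\rho_0$ is square integrable. Put
$\vg=\spa\{X_j\mid j\ge3,\ j\ne r\}$ and $R(w)=\rho_0(\exp w)$ for
$w\in\vg$. We use the section $\exp(yY)\exp(w)\exp(xX)$, which is triangular
by the Campbell--Hausdorff formula. By \eqref{induced} it gives the
extension of the families
$$U_{t,x}(w)=\rho_0\bigl(\exp\Ad(\exp(-tX))w\bigr).$$
Assertions (1)--(4) of Proposition~\ref{step} therefore hold, and we use
them in four stages.

$1^\circ$ \emph{The values of $f$ and $\phi$ lie in one orbit.}
By (1), $f(t)$ and $\phi(s)$ are nonzero almost everywhere. By (2) and the
induction hypothesis we have $[\h,\h]\subseteq\g_2$. Consequently
\begin{equation}\label{ccr}
R(w)R(w')=\ee^{\pi\ie B(w,w')}R(w+w').
\end{equation}
For the same reason, $f(t)\in\CC R(\vg)\phi(s)$ for almost all $(t,s)$. By
Fubini's theorem there is a unit vector $\gamma\in\Hc_0$ such that, almost
everywhere,
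$$f(t)\in\CC R(v(t))\gamma,\qquad\phi(s)\in\CC R(v'(s))\gamma,
\qquad v(t),v'(s)\in\vg .$$

The function $k(w)=|(\gamma\mid R(w)\gamma)|$ is continuous and vanishes at
infinity. It equals $1$ only at $w=0$, since $k(w)=1$ implies $k(mw)=1$ for
all integers $m$. Thus $v(t)$ is the unique maximum point of
$|(f(t)\mid R(\cdot)\gamma)|$. In particular $v$ is measurable, and so
is~$v'$.

$2^\circ$ \emph{We have $[X,\h]\subseteq\g_2$.}
Let $M_t$ be the unipotent one-parameter group induced by $\Ad(\exp(-tX))$
on $\h/\g_2\simeq\vg$. Then
\begin{equation}\label{modulus}
|F_{x,w}(t)|=\|f(t)\|\,\|\phi(t-x)\|\,k(T_{t,x}w),\qquad
T_{t,x}w=M_tw+v'(t-x)-v(t).
\end{equation}
By (3), for almost every $x$ the functions $k\circ T_{t,x}$, with $t$
outside a null set, are proportional. They are continuous and have maximum
$1$, so they coincide.

For two such values $t\ne t'$, the affine map $T_{t',x}T_{t,x}^{-1}$
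preserves $k$. It therefore fixes $0$, and so equals $M_{t'-t}$. It also
preserves the compact neighborhood $\{k\ge1/2\}$ of $0$. A unipotent map
with bounded powers is the identity. Hence $M_t=\mathrm{id}$ for all $t$,
which is the claim.

It also follows that $v(t)-v'(t-x)=\kappa(x)$ almost everywhere, for some
function~$\kappa$. Replacing $t$ by $t+1$ and subtracting, we get
$v(t+1)-v(t)=v'(s+1)-v'(s)$ for almost all $(t,s)$. Both sides are therefore
constant almost everywhere, and
\begin{equation}\label{second}
v(t+2)-2v(t+1)+v(t)=0\qquad\text{a.e.}
\end{equation}

$3^\circ$ \emph{We have $[\g,\g]\subseteq\g_1$.}
By $2^\circ$ we can write $[X,w]=\ell(w)Y+m(w)Z$ with $\ell,m\in\vg^*$.
Since $[X,Y]=-Z$,
$$U_{t,x}(w)=\ee^{-2\pi\ie(tm(w)+t^2\ell(w)/2)}R(w).$$
Moreover $\phi(t-x)$ is a multiple of $R(v(t))R(-\kappa(x))\gamma$. Using
\eqref{ccr} we obtain
$$F_{x,w}(t)=\chi_x(t)\,k_x(w)\,
\ee^{2\pi\ie(tm(w)+t^2\ell(w)/2-B(w,v(t)))} .$$
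Here $\chi_x(t)\ne0$ does not depend on $w$, and
$k_x(w)=(\gamma\mid R(w)R(-\kappa(x))\gamma)$. By \eqref{second},
$$F_{x,w}(t+2)\,F_{x,w}(t)\,\overline{F_{x,w}(t+1)}^{\,2}
=\chi_x(t+2)\,\chi_x(t)\,\overline{\chi_x(t+1)}^{\,2}\,
|k_x(w)|^4\,\ee^{2\pi\ie\ell(w)} .$$

By (4) the left side is nonnegative for almost all $(t,x,w)$, because
$\alpha$ in \eqref{gauss} is real. Fix suitable $t$ and $x$. Then
$\ee^{2\pi\ie\ell(w)}$ is almost everywhere constant on the nonempty open
set $\{k_x\ne0\}$. This forces $\ell=0$, that is, $[X,\h]\subseteq\g_1$.

For $V,V'\in\h$ the Jacobi identity now gives $[X,[V,V']]=0$. We know that
$[V,V']\in\g_2$ and $[X,Y]\ne0$, so $[V,V']\in\g_1$. This proves the claim.

$4^\circ$ \emph{We have $f\in\CC\rho(G)\phi$.}
A function $F$ of the form \eqref{gauss} satisfies
$\sup|\widehat F|=\|F\|_1$. So (4) and \eqref{modulus} give, for almost all
$(x,w)$,
$$\sup_y|\Ac_\phi f(x,y,w)|
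=k(w-\kappa(x))\int_\RR\|f(t)\|\,\|\phi(t-x)\|\,\de t .$$
By (1) the essential supremum of the right side is $1$. Since
$|(f\mid\rho(\cdot)\phi)|$ vanishes at infinity on $G/G(\xi)$, it attains
the value $1$ at some $g$. Then $f$ is a multiple of $\rho(g)\phi$, and the
induction is complete.
\end{proof}

\begin{example}
Consider the five-dimensional algebra with nonzero brackets
$$[X_5,X_4]=X_2,\qquad[X_5,X_2]=[X_4,X_3]=X_1,$$
and take $\xi=X_1^*$. Then $\g(\xi)=\g_1$, so $\rho$ is square integrable
with $d=2$. For $p>2$ the supremum of $I_p$ over unit vectors is $4/p^2$, as
for the five-dimensional Heisenberg group. It is not attained, because
$X_2\in[\g,\g]$.
\end{example}

\section{Applications to the magnetic Weyl calculus}

We identify a simply connected nilpotent Lie group $G$ of dimension $n$ with
its Lie algebra $\g$, endowed with the Campbell--Hausdorff product $\ast$.
Let $A$ be a smooth real $1$-form on $G$, with no restriction on its growth.
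For $X,x\in\g$ let $\Theta_A(X,x)$ be the integral of $A$ along the curve
$s\mapsto((s-1)X)\ast x$, $0\le s\le1$. Also put
$$\Psi(X,x)=\int_0^1(-sX)\ast x\,\de s .$$

\begin{definition}
The \emph{magnetic Weyl system} is the unitary family on $L^2(G)$ given by
$$(U^A(X,\eta)\phi)(x)
=\ee^{2\pi\ie\langle\eta,\Psi(X,x)\rangle+\ie\Theta_A(X,x)}\,
\phi((-X)\ast x),\qquad(X,\eta)\in\g\times\g^* .$$
We use dual Lebesgue measures on $\g$ and $\g^*$.
\end{definition}

Up to the scaling of $\eta$, these are the operators that define the
magnetic Weyl calculus of \cite{BB09}. The corresponding ambiguity function
is the one studied in \cite{BB10} and \cite{BB11b}, where the orthogonality
relations (the case $p=2$ below) can be found. For $G=\RR^n$ one recovers
the Weyl system of \cite{MP04}.

\begin{theorem}\label{magnetic}
For all unit vectors $f,\phi\in L^2(G)$ and $1\le p<\infty$ we have
$$I_p(U^A;f,\phi)\lep(2/p)^n\qquad\text{and}\qquad E(U^A;f,\phi)\ge n .$$
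For each $G$ and each $A$ these constants are best possible. If $n\ge1$, the
first inequality fails for every $p\in(0,1)$.
\end{theorem}

\begin{proof}
We check $(L_n)$ and $(D_n)$, and then apply
Proposition~\ref{consequences}.

$1^\circ$ Let $x_j$, $X_j$ and $\eta_j$ now denote coordinates with respect
to a Jordan--H\"older basis and its dual basis. Then $U^A(X,\eta)\phi$ has
the form
\begin{equation}\label{tower}
x\mapsto\exp\Bigl(\ie\Theta(X,x)+2\pi\ie\sum_{j=1}^n\eta_j(x_j+\alpha_j)\Bigr)\,
\phi\bigl((x_j-X_j+\beta_j)_{j=1}^n\bigr).
\end{equation}
Here $\Theta,\alpha_j,\beta_j$ are continuous and real. The function
$\alpha_j$ depends only on $X$ and the $x_k$ with $k>j$. The function
$\beta_j$ depends only on the $X_k$ and $x_k$ with $k>j$.

We show by induction that every family of the form \eqref{tower} satisfies
$(L_n)$. The case $n=0$ is trivial. For $n\ge1$ the function $\beta_n$ is
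constant, and we remove it by translating $X_n$. The term $\eta_n\alpha_n$
contributes only a scalar factor. What remains is an extension
\eqref{extension} on $L^2(\RR,L^2(\RR^{n-1}))$, with $(x_n,X_n,\eta_n)$ in
the roles of $(t,x,y)$. For fixed $x_n$ and $X_n$, the inner family has the
form \eqref{tower} in dimension $n-1$. So Proposition~\ref{step} applies.

$2^\circ$ Let $a,b\in C_c^\infty(\RR)$ be unit vectors, and put
$f=a^{\otimes n}$ and $\phi=b^{\otimes n}$. For $0<\varepsilon\le1$ let
$f_\varepsilon=\varepsilon^{-n/2}f(\cdot/\varepsilon)$, and define
$\phi_\varepsilon$ likewise. Set
$$X\ast_\varepsilon x=\varepsilon^{-1}((\varepsilon X)\ast(\varepsilon x)),
\qquad\Psi_\varepsilon(X,x)=\varepsilon^{-1}\Psi(\varepsilon X,\varepsilon x).$$
Both are polynomials in $(\varepsilon,X,x)$. At $\varepsilon=0$ they equal
$X+x$ and $x-X/2$, respectively. We have
$$\Ac_{\phi_\varepsilon}f_\varepsilon(\varepsilon X,\eta/\varepsilon)
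=\int_\g\ee^{-2\pi\ie\langle\eta,\Psi_\varepsilon(X,x)\rangle
-\ie\Theta_A(\varepsilon X,\varepsilon x)}
f(x)\overline{\phi((-X)\ast_\varepsilon x)}\,\de x .$$

The map $\Psi_\varepsilon(X,\cdot)$ is triangular. So it preserves measure,
and its inverse is polynomial in all the variables. After the substitution
$x'=\Psi_\varepsilon(X,x)$, the integral is the Fourier transform in $x'$ of
a smooth function of $(\varepsilon,X,x')\in[0,1]\times\g\times\g$ with
compact support. It is therefore rapidly decreasing in $(X,\eta)$, uniformly
in $\varepsilon$.

As $\varepsilon\to0$ its modulus tends to
$\prod_j|(a\mid W(X_j,\eta_j)b)|$. By dominated convergence,
$I_p(U^A;f_\varepsilon,\phi_\varepsilon)\to I_p(W;a,b)^n$ for every $p>0$.
\end{proof}

\begin{remark}
We end with some comments on the scope of these results.
\begin{enumerate}
\item For Heisenberg groups, the inequalities of Theorem~\ref{main} are
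Lieb's \cite{Li90a}. For $G=\RR^n$, the inequalities of
Theorem~\ref{magnetic} follow from his proof without change, since the
magnetic phase disappears after the Hausdorff--Young step. Lebesgue norm
estimates and uncertainty principles for magnetic ambiguity functions were
first considered in \cite{BB10}. The point of Theorem~\ref{magnetic} is that
the constants are sharp for every group and every potential.
\item Theorem~\ref{extremal} does not cover $p=1$, the entropy inequality,
or representations that are not square integrable. In those cases we have
found the best constants, but we have not decided when they are attained.
For $p<1$ we do not know the best constant, even for the family~$W$.
\end{enumerate}
\end{remark}

\end{document}
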